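\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assu}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\calL}{\mathcal L}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\Wc}{W_{\rm cell}}
\newcommand{\Qc}{Q_{\rm cell}}
\newcommand{\Nel}{N_{\rm el}}
\newcommand{\Ncr}{N_{\rm cr}}
\newcommand{\dg}{\bar\nabla}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large\bf An elementary proof of the cleavage law\\[1mm] for brittle crystals}

\bigskip
Claude. Autonomous unpublished manuscript
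\end{center}
\bigskip

\begin{abstract}
Friedrich and Schmidt determined the continuum limit of the minimal energy of a brittle crystal under uniaxial tension, for general Bravais lattices and frame indifferent cell energies in any dimension. We give a short and elementary proof of their theorem. After averaging over a fixed number of lattice spacings, the sharp lower bound holds separately on each line in the direction of the load. Either the deformed atoms near the line leave a wide gap, which costs the full cleavage energy, or the elongation is elastic up to a bounded error. The proof uses neither the geometric rigidity estimate nor functions of bounded variation, and no intermediate regimes occur.
\end{abstract}

\tableofcontents

\section{Introduction}

A brittle crystal that is pulled at its ends first stretches elastically and then splits, usually along a crystallographic plane. In the variational theory of fracture \cite{FM} this behavior results from a competition between a bulk energy and a surface energy. An atomistic model contains neither term explicitly, and one would like to derive both, together with the critical load, from the interaction of the atoms.

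For cracks along prescribed planes this was done by Nguyen and Ortiz \cite{NO} with a renormalization argument, and rigorously by Braides, Lew and Ortiz \cite{BLO}. Friedrich and Schmidt removed all assumptions on the crack, first for nearest neighbor springs in a triangular lattice \cite{FS14} and then for general cell energies in arbitrary dimension \cite{FS15}. The main theorem of \cite{FS15} is a \emph{cleavage law}: if the lattice spacing is $\eps$ and the imposed strain is $a\sqrt\eps$, the rescaled minimal energy converges to the smaller of an explicit multiple of $a^2$ and an explicit constant.

For the triangular lattice the law follows by slicing and convexity. The proof of the general case is much longer. It rests on an auxiliary problem on cells of size $\eps^{(3d-1)/3d}$, which is analyzed in an elastic regime, a fracture regime and up to two intermediate regimes. Its tools include the rigidity estimate of Friesecke, James and M\"uller \cite{FJM} in $L^2$ and $L^p$, compactness and slicing in $SBV$, and bounds on geodesic distances in sets of finite perimeter. Later derivations of linearized Griffith energies concern planar bodies \cite{FS15b,F17} or continuum energies with second gradients \cite{F20}. We know of no other proof of the atomistic law in the generality of \cite{FS15}.

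The purpose of this paper is to show that a slicing proof in the spirit of \cite{FS14} is possible in general. It is based on two observations.

The first is that both material constants can be read off pointwise after a mollification. The linearized cell energy and the energy of a broken cell each define a seminorm of the discrete gradient, and the stiffness and the toughness are determined by the values of these seminorms on affine maps. Mollification over $M$ lattice spacings makes every lattice function affine on each cell, up to an error that is smaller by a factor $1/M$ than the local average of the seminorm. One lemma covers both seminorms. Since $M$ stays fixed as $\eps\to0$, we only have to linearize on boundedly many cells at a time, and Taylor's formula suffices.

The second observation is that the two regimes separate if one looks at the \emph{values} of the deformation. Consider a tube of width comparable to $M$ spacings around a line in the loading direction, and project its deformed atoms onto that direction. If the projected points leave a wide gap, the tube is cut in two and carries the full cleavage energy. If they do not, they must fill the whole distance between the clamps. A tube of bounded energy has only boundedly many strongly deformed cells, and wherever their atoms are placed, they fill only boundedly many lattice spacings. The imposed elongation is of the order of $\eps^{-1/2}$ spacings, so nearly all of it is elastic. No information on the shape of the cracks is needed.

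Several ingredients have precedents. The model, the scaling and the test configurations are those of \cite{FS15}. The two elementary Lemmas \ref{lem:well} and \ref{lem:normal} are also stated there, the former going back to \cite{S06}; we include proofs. Convolutions of nodal interpolants, together with the comparison of seminorms on a single cell, are used systematically by Ortner and Shapeev \cite{OS}. Local averages of the energy appear in the approximation of free discontinuity problems by Braides and Dal Maso \cite{BD}. The identity \eqref{eq:korn} is classical in proofs of Korn's inequality, see \cite{DL}. The fact that a rod of atomic thickness and bounded energy consists of boundedly many elastic pieces is used by Schmidt and Zeman \cite{SZ} in their theory of brittle nanowires. Apart from calculus and finite dimensional convexity, everything we need is proved below. As in \cite{FS15}, we obtain the minimal energy and optimal configurations, but no classification of all minimizing sequences.

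Section \ref{sec:model} describes the model and states the theorem. Section \ref{sec:pre} collects properties of the cell energy and proves the mollification lemma. The lower bound on a single tube is the subject of Section \ref{sec:tube}. In Section \ref{sec:proof} we integrate this bound and show that it is attained.

\section{The model and main result}\label{sec:model}

\subsection{The discrete model}

We adopt the setting of \cite{FS15}. Let $d\ge2$, $\Omega=(0,l_1)\times\dots\times(0,l_d)$ and $\calL=A\Z^d$, where $A=(v_1,\dots,v_d)$ and $\det A>0$. Enumerate $\calZ=A\{-\frac12,\frac12\}^d$ as $z_1,\dots,z_{2^d}$ and put
$$Z=(z_1,\dots,z_{2^d})\in\R^{d\times2^d},\qquad \bar{SO}(d)=\{RZ:R\in SO(d)\}.$$
The midpoints of the lattice cells form the set $\calL'=z_1+\calL$. For $\bar x\in\eps\calL'$ the closed cell $\bar x+\eps A[-\frac12,\frac12]^d$ is called \emph{inner} if it is contained in $\Omega$. We often identify a cell with its midpoint. The discrete gradient of a deformation $y:\eps\calL\cap\Omega\to\R^d$ on an inner cell is
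$$\dg y(\bar x)=\eps^{-1}\big(y(\bar x+\eps z_i)-\bar y\big)_{i=1,\dots,2^d},\qquad \bar y=2^{-d}\sum_i y(\bar x+\eps z_i),$$
and the rescaled energy of $y$ is
$$\calE_\eps(y)=\eps^{d-1}\sum_{\bar x\ {\rm inner}}\Wc(\dg y(\bar x)).$$
For $G\in\R^{d\times2^d}$ we denote the columns by $G_s$. If $\tilde\calZ\subset\calZ$, then $G[\tilde\calZ]$ is the matrix of those $G_s$ with $z_s\in\tilde\calZ$. The following hypotheses are those of \cite[Assumption 2.1]{FS15}.

\begin{assu}\label{assu}
The function $\Wc:\R^{d\times2^d}\to[0,\infty]$ has these properties.
\begin{enumerate}
\item[(i)] $\Wc(RG+(c,\dots,c))=\Wc(G)$ for all $G$, $R\in SO(d)$ and $c\in\R^d$.
\item[(ii)] Its zeros are exactly the matrices $RZ+(c,\dots,c)$, $R\in SO(d)$, $c\in\R^d$.
\item[(iii)] It is continuous, and of class $C^2$ near $\bar{SO}(d)$. The quadratic form $\Qc=D^2\Wc(Z)$ is positive definite on the orthogonal complement of
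$$\mathcal R=\{BZ+(c,\dots,c):B^T=-B,\ c\in\R^d\}.$$
\item[(iv)] There are numbers $\beta(z_s,z_t)=\beta(z_t,z_s)\ge0$, $s\ne t$, such that for every partition of $\calZ$ into nonempty sets $\calZ_1,\dots,\calZ_n$, $n\ge2$,
$$\Wc(G)=\sum_{i=1}^nW^{\calZ_i}(G[\calZ_i])+\frac12\sum_{i\ne j}\sum_{z_s\in\calZ_i}\sum_{z_t\in\calZ_j}\beta(z_s,z_t)+o(1)$$
as the least distance between columns of $G$ belonging to different sets tends to infinity. The triple sum is positive. The functions $W^{\calZ_i}$ take values in $[0,\infty)$ and satisfy $W^{\calZ_i}(G[\calZ_i])\le C\Wc(G)$ near $\bar{SO}(d)$.
\end{enumerate}
\end{assu}

To each interaction direction $\nu\in\calV=A\{-1,0,1\}^d\setminus\{0\}$ we assign the weight
$$\beta(\nu)=\frac12\sum_{(s,t):\,z_s-z_t=\nu}\beta(z_s,z_t).$$
If $A^{-1}\nu$ has $k$ nonzero entries, the sum has $2^{d-k}$ terms, so this is the normalization of \cite{FS15}. A hyperplane is \emph{crystallographic} if it is parallel to $d-1$ linearly independent vectors in $\calV$.

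\subsection{Boundary values and scaling}

The extent of a cell of $\calL$ in the direction $\e_1$ is $l_A=\sum_j|v_j\cdot\e_1|$. A strain $a_\eps>0$ is imposed on the first component $y^1$ of the atoms in the layers $B_1^\eps=\{x_1\le2l_A\eps\}$ and $B_2^\eps=\{x_1\ge l_1-2l_A\eps\}$, either by
\begin{equation}\label{eq:bc1}
y^1(x)=(1+a_\eps)x_1\quad\text{in }B_1^\eps\cup B_2^\eps
\end{equation}
or by
\begin{equation}\label{eq:bc2}
y^1(x)=x_1\quad\text{in }B_1^\eps,\qquad y^1(x)=x_1+a_\eps l_1\quad\text{in }B_2^\eps.
\end{equation}
Following the convention of \cite[Section 2.2]{FS15}, we admit both and write $y\in\mathcal A(a_\eps)$ if one of them holds. We will also treat each condition separately. A homogeneous deformation has energy of order $a_\eps^2/\eps$ and a planar crack has energy of order one, so the relevant parameter is $a_\eps/\sqrt\eps$.

\subsection{Cleavage law}

Let $\varphi(\xi)=\sum_{\nu\in\calV}\beta(\nu)|\nu\cdot\xi|$. We will see that $\varphi$ is a norm on $\R^d$. The stiffness and the toughness of the crystal are
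\begin{equation}\label{eq:constants}
\alpha_A=\min\{\Qc(FZ):F\in\R^{d\times d},\ F_{11}=1\},\qquad
\beta_A=\min_{\xi_1\ne0}\frac{\varphi(\xi)}{|\xi_1|}.
\end{equation}
An optimal cleavage plane has to fit between the clamps. Let $M_1$ and $M_2$ be the minimum and the maximum of $\varphi$ on the unit sphere, and set
$$L=\sqrt d\,\max\{l_2,\dots,l_d\}\,\frac{M_2}{M_1}.$$
This is the minimal length of \cite{FS15}, with $\sqrt d$ in place of an unspecified large constant.

\begin{theorem}[{\cite[Theorem 2.2]{FS15}}]\label{th:main}
Suppose that Assumption \ref{assu} holds, $l_1\ge L$ and $a_\eps/\sqrt\eps\to a\in[0,\infty]$. Then
$$\lim_{\eps\to0}\inf\{\calE_\eps(y):y\in\mathcal A(a_\eps)\}=\frac{\prod_{j=2}^dl_j}{\det A}\min\Big\{\frac12l_1\alpha_Aa^2,\beta_A\Big\}.$$
The limit is the same if only \eqref{eq:bc2} is admitted. It is also the same if only \eqref{eq:bc1} is admitted and $a_\eps\to0$.
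\end{theorem}

The condition $a_\eps\to0$ in the last sentence is automatic for $a<\infty$. For $a=\infty$ it cannot simply be omitted, see the remark at the end of the paper. The proof shows that homogeneous deformations are asymptotically optimal for $a\le a_{\rm crit}=\sqrt{2\beta_A/(l_1\alpha_A)}$, and that cleavage along a crystallographic hyperplane is asymptotically optimal for $a\ge a_{\rm crit}$.

\section{Preliminaries}\label{sec:pre}

Constants $c,C>0$ depend only on $A$ and $\Wc$. Constants $c_\delta,C_\delta>0$ may also depend on a parameter $\delta>0$. None of them depends on $\eps$ or on the deformation.

\subsection{Elementary properties of the cell energy}

\subsubsection*{Elastic energy}

The nonnegative function $\Wc$ vanishes on a manifold whose tangent space at $Z$ is $\mathcal R$. Hence $\Qc$ is nonnegative and vanishes on $\mathcal R$. By (iii),
$$\Nel=\sqrt{\Qc}$$
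is a seminorm on $\R^{d\times2^d}$ with null space $\mathcal R$. In particular $\Qc(FZ)$ depends only on $e(F)=\frac12(F+F^T)$ and is positive definite on symmetric matrices. So the minimum defining $\alpha_A$ is attained and positive, and by homogeneity
\begin{equation}\label{eq:alpha}
\alpha_AF_{11}^2\le\Nel(FZ)^2\qquad\text{for all }F\in\R^{d\times d}.
\end{equation}

\begin{lemma}\label{lem:well}
If the columns of $G$ sum to zero, then
$$\Wc(G)\ge c\min\{1,\dist^2(G,\bar{SO}(d))\}.$$
\end{lemma}

\begin{proof}
After a rotation, $Z$ is a point of $\bar{SO}(d)$ nearest to $G$. Then $G-Z\perp\mathcal R$, and (iii) with Taylor's formula gives the claim near $\bar{SO}(d)$. It remains to exclude a sequence $G^k$ with zero column sums that stays away from $\bar{SO}(d)$ and satisfies $\Wc(G^k)\to0$. By (ii) and continuity, $|G^k|\to\infty$. Along a subsequence each $|G^k_s-G^k_t|$ is bounded or tends to infinity. Grouping the columns at bounded distance gives a partition of $\calZ$ into at least two sets. Now (iv) yields $\liminf\Wc(G^k)>0$, a contradiction.
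\end{proof}

\subsubsection*{Fracture energy}

On row vectors $g\in\R^{1\times2^d}$ we consider the seminorm
$$\Ncr(g)=\frac12\sum_{s\ne t}\beta(z_s,z_t)|g_s-g_t|.$$
If $g$ is not constant, its level sets form a partition with positive triple sum in (iv), and so $\Ncr(g)>0$. Thus the null space of $\Ncr$ consists of the constant rows. Since $\varphi(\xi)=\Ncr(\xi^TZ)$, it follows that $\varphi$ is a norm and that
\begin{equation}\label{eq:beta}
\beta_A|\xi_1|\le\Ncr(\xi^TZ)\qquad\text{for all }\xi\in\R^d.
\end{equation}

\begin{lemma}\label{lem:split}
For every $\delta>0$ there is $\Lambda>0$ such that the following holds for all rows $g$ with entries in $\{0,1\}$.
\begin{enumerate}
\item[(a)] If $|G_s-G_t|\ge\Lambda$ whenever $g_s\ne g_t$, then $\Ncr(g)\le(1+\delta)\Wc(G)$.
\item[(b)] $\Wc(Z+bg)\to\Ncr(g)$ as $|b|\to\infty$, $b\in\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constant rows are trivial. Each of the finitely many other rows defines a partition $\calZ_1=\{z_s:g_s=0\}$, $\calZ_2=\{z_s:g_s=1\}$ whose triple sum is $\Ncr(g)>0$. As $W^{\calZ_i}\ge0$, (iv) gives (a).

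For (b) it suffices to show that $f_i(q)=W^{\calZ_i}(Z[\calZ_i]+(q,\dots,q))$ vanishes for all $q\in\R^d$. The last condition in (iv) gives $f_i(0)=0$. By translation invariance of $\Wc$ and (iv), for fixed $q$ and $|b|\to\infty$,
$$f_1(q)+f_2(b+q)=f_2(b)+o(1),\qquad f_1(-q)+f_2(b)=f_2(b+q)+o(1).$$
Adding these gives $f_1(q)+f_1(-q)=0$. Hence $f_1=0$, and likewise $f_2=0$.
\end{proof}

The next lemma identifies the optimal crack as crystallographic.

\begin{lemma}\label{lem:normal}
The minimum defining $\beta_A$ is attained at a normal of a crystallographic hyperplane.
\end{lemma}

\begin{proof}
The maximum $1/\beta_A$ of $\xi_1$ on the compact convex set $\{\varphi\le1\}$ is attained at an extreme point $\xi$. Suppose $\calV\cap\xi^\perp$ does not span $\xi^\perp$. Then $Y=(\calV\cap\xi^\perp)^\perp$ contains $\xi$ and has dimension at least two. Near $\xi$ the restriction of $\varphi$ to $Y$ is linear. It is therefore constant on a segment with midpoint $\xi$, which contradicts extremality.
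\end{proof}

\subsection{Interpolation and mollification}\label{sec:moll}

In this subsection the lattice spacing is $1$. We put $Q(x)=x+A[-\frac12,\frac12]^d$ for all $x\in\R^d$. For a function defined on all of $\R^d$, the formula for the discrete gradient makes sense at every $x$.

Let $\zeta(At)=\prod_j(1-|t_j|)_+$. The multilinear interpolation of $f:\calL\to\R^m$ is $\tilde f=\sum_{p\in\calL}\zeta(\cdot-p)f(p)$. It is locally Lipschitz and reproduces affine maps. On a cell $Q(\bar x)$ it depends only on the values at the corners, so $\nabla\tilde f|_{Q(\bar x)}$ is a linear function of $\dg f(\bar x)$. In particular,
\begin{equation}\label{eq:grad}
|\nabla\tilde f|\le C|\dg f(\bar x)|\qquad\text{a.e.\ on }Q(\bar x).
\end{equation}
Fix an even, smooth probability density $\rho$ supported in $A[-1,1]^d$. For $M\in\N$ let $\rho_M=M^{-d}\rho(\cdot/M)$ and
$$f_M=\rho_M*\tilde f=\sum_{p\in\calL}K(\cdot-p)f(p),\qquad K=\rho_M*\zeta.$$
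The map $f\mapsto f_M$ also reproduces affine maps. The kernel $K$ is nonnegative, its lattice translates sum to one, and it is supported in $U=A[-M-1,M+1]^d$. We call
$$\calC(x)=\calL'\cap(x+U)$$
the \emph{block} at $x$. Its cells form a parallelepiped containing $Q(x)+A[-M,M]^d$.

\begin{lemma}\label{lem:moll}
For every $\delta>0$ there are $M\in\N$ and a bounded, compactly supported Borel function $\kappa\ge0$ with
\begin{equation}\label{eq:kappa}
\inf_{2U}\kappa>0,\qquad\sum_{\bar x\in\calL'}\kappa(x-\bar x)\le1+\delta\quad\text{for all }x\in\R^d,
\end{equation}
such that the following holds both for $(N,m)=(\Nel,d)$ and for $(N,m)=(\Ncr,1)$. For all $f:\calL\to\R^m$ and $x\in\R^d$,
\begin{equation}\label{eq:moll}
N(\nabla f_M(x)Z)\le\sum_{\bar x\in\calC(x)}\kappa(x-\bar x)\,N(\dg f(\bar x)).
\end{equation}
\end{lemma}

\begin{proof}
Since $f_M(x+z_i)=\sum_{\bar x\in\calL'}K(x-\bar x)f(\bar x+z_i)$, we have
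$$\dg f_M(x)=\sum_{\bar x\in\calC(x)}K(x-\bar x)\dg f(\bar x).$$
By Taylor's formula $|\dg f_M(x)-\nabla f_M(x)Z|\le C\sup_{Q(x)}|\nabla^2f_M|$. Hence
\begin{equation}\label{eq:triangle}
N(\nabla f_M(x)Z)\le\sum_{\bar x\in\calC(x)}K(x-\bar x)N(\dg f(\bar x))+C\sup_{Q(x)}|\nabla^2f_M|.
\end{equation}
To estimate the last term, let $Du=e(\nabla u)$ if $N=\Nel$ and $Du=\nabla u$ if $N=\Ncr$. In both cases $|\nabla^2u|\le C|\nabla Du|$ for smooth $u$. In the first case this follows from
\begin{equation}\label{eq:korn}
\partial_i\partial_ju^k=\partial_i(Du)_{jk}+\partial_j(Du)_{ik}-\partial_k(Du)_{ij}.
\end{equation}
Next, $\|D\tilde f\|_{L^1(Q(\bar x))}$ is a seminorm of the corner values of $f$. It vanishes on the null space of $N$, because the interpolation reproduces affine maps. The space of corner values is finite dimensional, so $\|D\tilde f\|_{L^1(Q(\bar x))}\le CN(\dg f(\bar x))$. From $\partial_iDf_M=(\partial_i\rho_M)*D\tilde f$ and $|\nabla\rho_M|\le CM^{-d-1}$ we obtain
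$$\sup_{Q(x)}|\nabla^2f_M|\le CM^{-d-1}\sum_{\bar x\in\calC(x)}N(\dg f(\bar x)).$$
By \eqref{eq:triangle}, inequality \eqref{eq:moll} holds with $\kappa=K+C_0M^{-d-1}\chi_{2U}$, where $C_0>0$ does not depend on $M$. The sum in \eqref{eq:kappa} is at most $1+C_0M^{-d-1}(4M+5)^d$, and it remains to choose $M$ large.
\end{proof}

\section{Estimates on a tube of atomic width}\label{sec:tube}

\subsection{Localization}

Fix $\delta>0$. Let $\Lambda$, $M$ and $\kappa$ be given by Lemmas \ref{lem:split} and \ref{lem:moll}. Choose $r=r(\delta)$ such that, for every $x$, the cells of $\calC(x)$ lie in the open ball of radius $r$ about $x$.

We continue to work in lattice units. The body is $\hat\Omega=\eps^{-1}\Omega=(0,\ell)\times\omega$, where $\ell=l_1/\eps>4l_A$, and a deformation $y$ is replaced by $\eps^{-1}y(\eps\,\cdot)$. This does not change the discrete gradients. Throughout the section $y:\calL\cap\hat\Omega\to\R^d$ has finite energy. Of the boundary conditions we only retain that, for some $b_1<b_2$ and all $p\in\calL\cap\hat\Omega$,
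\begin{equation}\label{eq:clamp}
y^1(p)\le b_1\ \text{ if }p_1\le2l_A,\qquad y^1(p)\ge b_2\ \text{ if }p_1\ge\ell-2l_A.
\end{equation}
We extend $y$ by zero to $\calL$, so that $y_M$ is defined.

Let $w(\bar x)=\Wc(\dg y(\bar x))$ on inner cells and $w(\bar x)=0$ on all other cells. The averaged energy density and its integral along a line are
$$h(x)=\sum_{\bar x\in\calL'}\kappa(x-\bar x)w(\bar x),\qquad H(x')=\int_\R h(t,x')\,dt,\quad x'\in\R^{d-1}.$$
Integrating \eqref{eq:kappa} over one cell gives $\int\kappa\le(1+\delta)\det A$. Therefore
\begin{equation}\label{eq:total}
\int_{\R^{d-1}}H(x')\,dx'\le(1+\delta)\det A\sum_{\bar x\in\calL'}w(\bar x).
\end{equation}
The result of this section is a cleavage law for a single line.

\begin{theorem}\label{th:line}
For every $x'\in\omega$ with $\dist(x',\partial\omega)\ge r$,
$$(1+\delta)^2H(x')\ge\min\Big\{\frac{\alpha_A}{2\ell}\,(b_2-b_1-\ell-C_\delta)_+^2,\ \beta_A\Big\}.$$
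\end{theorem}

Fix such a point $x'$ and write $H=H(x')$. The \emph{tube} consists of the cells in $\bigcup_{t\in\R}\calC(t,x')$. They all lie in $\R\times\omega$. Let $X$ be the set of their corners in $\hat\Omega$, and let
$$S=\{\tau\in\R:\ |\tau-y^1(p)|<\Lambda\text{ for some }p\in X\}.$$
We will show that the energy controls the Lebesgue measure $|S|$, and that a single point of $(b_1,b_2)$ outside $S$ forces cleavage.

\subsection{Estimates in the elastic regime}

We begin with a pointwise bound on the stretch.

\begin{lemma}\label{lem:stretch}
There is $\eta=\eta(\delta)>0$ with the following property. If all cells $\bar x\in\calC(x)$ are inner and satisfy $w(\bar x)\le\eta$, then
\begin{equation}\label{eq:stretch}
|\partial_1y_M(x)|\le1+(1+\delta)\sqrt{2h(x)/\alpha_A},
\end{equation}
and $|y(p)-y_M(x)|\le C_\delta$ for every corner $p$ of these cells.
\end{lemma}

\begin{proof}
Let $\sigma^2=\max_{\calC(x)}w\le\eta$, $\sigma\ge0$. For small $\eta$, Lemma \ref{lem:well} provides rotations $R_{\bar x}$ with $|\dg y(\bar x)-R_{\bar x}Z|\le C\sigma$ for $\bar x\in\calC(x)$. By \eqref{eq:grad}, $\tilde y$ is $C$-Lipschitz on the parallelepiped formed by the block. As $y_M(x)$ is an average of $\tilde y$ over this set, the second assertion follows.

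Two cells $\bar x,\bar x'$ of the block with a common face share edges in $d-1$ of the directions $v_j$. For these directions $|R_{\bar x}v_j-R_{\bar x'}v_j|\le C\sigma$. Rotations commute with the cross product of $d-1$ vectors, so the same bound holds in the direction normal to the face. Thus $|R_{\bar x}-R_{\bar x'}|\le C\sigma$. Passing from cell to cell, we find one rotation $R$ with $|\dg y-RZ|\le C_\delta\sigma$ on the whole block. Both sides of \eqref{eq:stretch} are unchanged if $y$ is replaced by $R^Ty$, so we may assume that $R$ is the identity. Then $u(p)=y(p)-p$ satisfies
$$|\dg u|\le C_\delta\sigma\ \text{ on }\calC(x),\qquad|\nabla u_M(x)|\le C_\delta\sigma.$$

The error terms below refer to $\sigma\to0$ with $\delta$ fixed, and are uniform in $x$ and $y$. Taylor's formula gives $\Nel(\dg u(\bar x))^2=2w(\bar x)+o(\sigma^2)$ on the block. By \eqref{eq:alpha}, Lemma \ref{lem:moll} and the Cauchy--Schwarz inequality,
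\begin{align*}
\alpha_A\big(\partial_1u_M^1(x)\big)^2&\le(1+\delta)\sum_{\bar x\in\calC(x)}\kappa(x-\bar x)\Nel(\dg u(\bar x))^2\\
&\le2(1+\delta)h(x)+o(\sigma^2).
\end{align*}
Since $\partial_1y_M=\e_1+\partial_1u_M$ and $|\e_1+q|\le1+q_1+\frac12|q|^2$ for $q\in\R^d$, we get
$$|\partial_1y_M(x)|\le1+\sqrt{1+\delta}\,\sqrt{2h(x)/\alpha_A}+o(\sigma).$$
The first condition in \eqref{eq:kappa} gives $\sigma\le C_\delta\sqrt{h(x)}$. As $\sqrt{1+\delta}<1+\delta$, the error is absorbed when $\eta$ is small enough.
\end{proof}

\begin{lemma}\label{lem:cover}
If $H\le\beta_A$, then $|S|\le\ell+(1+\delta)\sqrt{2\ell H/\alpha_A}+C_\delta$.
\end{lemma}

\begin{proof}
If $\bar x\in\calC(t_0,x')$, then $(t,x')-\bar x\in2U$ whenever $(t-t_0)\e_1\in U$. By \eqref{eq:kappa}, every cell $\bar x$ of the tube therefore contributes at least $c_\delta w(\bar x)$ to $H$. Call such a cell \emph{bad} if $w(\bar x)>\eta$. Since $H\le\beta_A$, there are at most $C_\delta$ bad cells. Hence
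$$I=(r,\ell-r)\setminus\bigcup_{\bar x\ {\rm bad}}[\bar x_1-r,\bar x_1+r]$$
is a disjoint union of at most $C_\delta$ intervals, and Lemma \ref{lem:stretch} applies at $(t,x')$ for every $t\in I$. Put $\gamma(t)=y^1_M(t,x')$. The set $\gamma(I)$ is a union of at most $C_\delta$ intervals, whose lengths add up to at most
$$\int_I|\gamma'|\,dt\le\ell+(1+\delta)\int_I\sqrt{2h(t,x')/\alpha_A}\,dt\le\ell+(1+\delta)\sqrt{2\ell H/\alpha_A}.$$

Every $p\in X$ is a corner of a cell in some block $\calC(t,x')$. If $t\in I$, then $|y^1(p)-\gamma(t)|\le C_\delta$ by Lemma \ref{lem:stretch}. If $t\notin I$, then $p$ is within distance $r$ of the line $\R\times\{x'\}$, and $p_1$ is within $2r$ of $0$, of $\ell$, or of $\bar x_1$ for a bad cell $\bar x$. There are at most $C_\delta$ atoms of this second kind. So $S$ is covered by the intervals forming $\gamma(I)$, each enlarged by $C_\delta+\Lambda$ on both sides, and by at most $C_\delta$ further intervals of length $2\Lambda$.
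\end{proof}

\subsection{Estimates in the fracture regime}

\begin{lemma}\label{lem:gap}
If $(b_1,b_2)\not\subset S$, then $(1+\delta)H\ge\beta_A$.
\end{lemma}

\begin{proof}
Choose $\tau\in(b_1,b_2)\setminus S$ and define $g:\calL\to\{0,1\}$ by
$$g(p)=\begin{cases}0,&p_1\le0,\\ \chi_{(\tau,\infty)}(y^1(p)),&0<p_1<\ell,\\ 1,&p_1\ge\ell.\end{cases}$$
We claim that every cell $\bar x$ of the tube satisfies
\begin{equation}\label{eq:cut}
\Ncr(\dg g(\bar x))\le(1+\delta)w(\bar x).
\end{equation}
The corners of an inner cell of the tube belong to $X$. Since $\tau\notin S$, two corners with different values of $g$ have images at distance at least $2\Lambda$, and Lemma \ref{lem:split}(a) applies. Any other cell of the tube has a corner with $p_1\le0$ or $p_1\ge\ell$. It therefore lies in $\{x_1\le l_A\}$ or in $\{x_1\ge\ell-l_A\}$, and $g$ is constant on its corners by \eqref{eq:clamp}. This proves \eqref{eq:cut}.

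On the line $\R\times\{x'\}$, inequalities \eqref{eq:beta}, \eqref{eq:moll} and \eqref{eq:cut} give
$$\beta_A|\partial_1g_M|\le\Ncr(\nabla g_M\,Z)\le(1+\delta)h.$$
We have $g_M(t,x')=0$ for $t\le-r$ and $g_M(t,x')=1$ for $t\ge\ell+r$. Integration in $t$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:line}}

If $(1+\delta)H\ge\beta_A$, there is nothing to prove. Otherwise $(b_1,b_2)\subset S$ by Lemma \ref{lem:gap}, and Lemma \ref{lem:cover} yields
$$b_2-b_1\le\ell+(1+\delta)\sqrt{2\ell H/\alpha_A}+C_\delta.$$
Solving for $H$ gives the assertion.\qed

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Lower bound.} Let $y\in\mathcal A(a_\eps)$ have finite energy. In lattice units, each of \eqref{eq:bc1} and \eqref{eq:bc2} implies \eqref{eq:clamp} with
$$b_1=2l_A(1+a_\eps),\qquad b_2=(\ell-2l_A)(1+a_\eps).$$
We integrate the inequality of Theorem \ref{th:line} over $x'$ and use \eqref{eq:total}. For small $\eps$ this gives
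$$(1+\delta)^3\calE_\eps(y)\ge\frac{\prod_{j=2}^d(l_j-2r\eps)}{\det A}\min\Big\{\frac{\alpha_A}{2\ell}\big(a_\eps(\ell-4l_A)-C_\delta\big)_+^2,\ \beta_A\Big\}.$$
The right hand side does not depend on $y$. Since $\ell=l_1/\eps$, the first entry of the minimum converges to $\frac12l_1\alpha_Aa^2\in[0,\infty]$. Letting $\eps\to0$ and then $\delta\to0$ proves the lower bound in all cases.

\smallskip
\emph{Elastic configurations.} Let $a<\infty$ and let $F$ be a minimizer in \eqref{eq:constants}. After adding a skew symmetric matrix we may assume that the first row of $F$ is $\e_1^T$. Then $y^{\rm el}_\eps(x)=x+a_\eps Fx$ satisfies \eqref{eq:bc1}. There are at most $|\Omega|/(\eps^d\det A)$ inner cells, each with energy $\frac12\alpha_Aa_\eps^2+o(a_\eps^2)$. Hence
$$\limsup_{\eps\to0}\calE_\eps(y^{\rm el}_\eps)\le\frac{\prod_{j=2}^dl_j}{\det A}\cdot\frac12l_1\alpha_Aa^2.$$

\smallskip
\emph{Cleaved configurations.} Let $a>0$ and let $\xi$ be a minimizer as in Lemma \ref{lem:normal}, normalized so that $|\xi|=1$ and $\xi_1>0$. From $\beta_A\le\varphi(\e_1)\le M_2$ we get $\xi_1=\varphi(\xi)/\beta_A\ge M_1/M_2$. Let $\Pi$ be the hyperplane with normal $\xi$ through the center $x^0$ of $\Omega$. Every point of $\Pi$ with $0\le x_j\le l_j$ for $j\ge2$ satisfies
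$$\Big|x_1-\frac{l_1}2\Big|\le\frac1{2\xi_1}\sum_{j\ge2}|\xi_j|l_j\le\sqrt{\frac{d-1}{d}}\;\frac L2<\frac{l_1}2.$$
So $\Pi\cap\Omega$ stays away from both ends and has area $\xi_1^{-1}\prod_{j\ge2}l_j$. Let $g$ be the indicator function of $\{(x-x^0)\cdot\xi>0\}$. For small $\eps$,
$$y^{\rm cr}_\eps(x)=x+a_\eps l_1g(x)\e_1$$
satisfies \eqref{eq:bc2}. Only the $O(\eps^{1-d})$ cells meeting $\Pi$ carry energy, and $a_\eps l_1/\eps\to\infty$. By Lemma \ref{lem:split}(b),
$$\calE_\eps(y^{\rm cr}_\eps)=\frac{\eps^{d-1}}2\sum_{s\ne t}\beta(z_s,z_t)\,n_{st}+o(1),$$
where $n_{st}$ is the number of inner cells with $g(\bar x+\eps z_s)\ne g(\bar x+\eps z_t)$.

Put $\nu=z_s-z_t$. If $\nu\cdot\xi=0$, then $n_{st}=0$. Otherwise $g$ changes its value exactly once on each lattice line in direction $\nu$, so $n_{st}$ is at most the number of such lines through $\Pi\cap\Omega$. Replacing a suitable $v_j$ by $\nu$ gives another basis of $\calL$. Hence these lines meet $\Pi$ in a translate of a $(d-1)$-dimensional lattice whose fundamental cell has area $\eps^{d-1}\det A/|\nu\cdot\xi|$. It follows that
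$$\limsup_{\eps\to0}\calE_\eps(y^{\rm cr}_\eps)\le\frac{\prod_{j=2}^dl_j}{\xi_1\det A}\sum_{\nu\in\calV}\beta(\nu)|\nu\cdot\xi|=\frac{\prod_{j=2}^dl_j}{\det A}\,\beta_A.$$
Using $y^{\rm el}_\eps$ for $a\le a_{\rm crit}$ and $y^{\rm cr}_\eps$ for $a\ge a_{\rm crit}$, we obtain the first assertion of the theorem.

\smallskip
\emph{Exchanging the boundary conditions.} Suppose $a_\eps\to0$, which is always the case when $y^{\rm el}_\eps$ is used. Let $\theta$ be a $1$-Lipschitz function with $\theta(t)=t$ on $[0,2l_A\eps]$, $\theta(t)=0$ on $[4l_A\eps,l_1-4l_A\eps]$ and $\theta(t)=t-l_1$ on $[l_1-2l_A\eps,l_1]$. Then $y^{\rm el}_\eps-a_\eps\theta(x_1)\e_1$ satisfies \eqref{eq:bc2} and $y^{\rm cr}_\eps+a_\eps\theta(x_1)\e_1$ satisfies \eqref{eq:bc1}. Only $O(\eps^{1-d})$ cells are modified, and their discrete gradients are $Z+O(a_\eps)$ before and after the modification. The energy therefore changes by $O(a_\eps^2)\to0$. This proves the remaining two assertions.
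\end{proof}

\begin{rem}
If only \eqref{eq:bc1} is admitted, some restriction on $a_\eps$ is necessary, because this condition stretches the clamped layers themselves. Take $A={\rm Id}$ and $a_\eps\to\infty$. Each of $B^\eps_1$ and $B^\eps_2$ contains a layer of inner cells whose two faces normal to $\e_1$ are pulled apart by at least $1+a_\eps$ lattice spacings. By Lemma \ref{lem:split}(a), each of these cells has energy at least $\varphi(\e_1)-o(1)\ge\beta_A-o(1)$. The limiting energy is then at least twice the cleavage energy.
\end{rem}

\end{document}
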